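\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathcal{T}}

\title{Large discrepancy of Hecke eigenvalues\\ from the weight two term of the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a square-free level $N$ and a prime $p\nmid N$. Jung and Sardari proved that, for infinitely many weights $k$, the discrepancy between the eigenvalues of $\T_p$ on newforms and the $p$-adic Plancherel measure is $\gg k^{-1/3}(\log k)^{-2}$. We give a short proof based on the Eichler--Selberg trace formula and Deligne's bound. It shows that the extra term which the trace formula carries in weight $2$ reappears, on average, at the weights near $4\pi\sqrt n$. The proof gives the stronger bound $k^{-1/3}(\log k)^{-1}$, and it also applies to the full space of cusp forms of any level.
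\end{abstract}

\section{Introduction}
This paper is about lower bounds for the error term in the equidistribution of Hecke eigenvalues, when the level is fixed and the weight grows. We set up the notation, recall what is known, and then state the results.

For even $k\geq 2$, let $S_k(N)$ be the space of holomorphic cusp forms of weight $k$ for $\Gamma_0(N)$, and let $S_k(N)^*$ be its new subspace. For $\gcd(n,N)=1$, let $\T_n$ be the usual Hecke operator divided by $n^{(k-1)/2}$. We write $\Tr\T_n(k,N)$ and $\Tr\T_n(k,N)^*$ for its traces on these two spaces. We put $\sigma(n)=\sum_{d|n}1$ and $\sigma_1(n)=\sum_{d|n}d$.

Fix a prime $p\nmid N$. Let $\mu_{k,N}$ and $\mu_{k,N}^*$ be the probability measures that count the eigenvalues of $\T_p$, with multiplicity, on $S_k(N)$ and $S_k(N)^*$. As $k\to\infty$, they converge to the Plancherel measure
\[
d\mu_p(x)=\frac{p+1}{\pi}\,\frac{\sqrt{1-x^2/4}}{(p^{1/2}+p^{-1/2})^2-x^2}\,dx,\qquad -2\leq x\leq 2;
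\]
see Serre \cite{Serre}, and Conrey, Duke and Farmer \cite{CDF} for $N=1$.

\subsection{Known bounds for the discrepancy}
The speed of this convergence is measured by
\[
D(\mu_1,\mu_2)=\sup_{a\leq b}\big|\mu_1([a,b])-\mu_2([a,b])\big|.
\]
In level $2$, Gamburd, Jakobson and Sarnak \cite{GJS} bounded the discrepancy by $O(1/\log k)$, and showed that it is $\gg k^{-1/2}(\log k)^{-2}$ infinitely often. Murty and Sinha \cite{MS} proved the upper bound for all levels. The main theorem of Jung and Sardari \cite[Theorem 1.1]{JS} states that for every square-free $N$ there are weights $k_n\to\infty$ with
\begin{equation}\label{JS}
D(\mu_{k_n,N}^*,\mu_p)\gg \frac{1}{k_n^{1/3}(\log k_n)^2}.
\end{equation}

Their proof starts from the Petersson formula for newforms, in which a $J$-Bessel function in its transition range produces a large term when $k$ is close to $4\pi\sqrt n$. Most of the work goes into removing the harmonic weights. That step uses Weil's bound for Kloosterman sums, cancellation in sums of Bessel functions, a lower bound for symmetric square $L$-functions at $1$, and a second moment bound for them on the critical line. The later extensions by Das \cite{Das} and by Balasubramanyam, Das and Sinha \cite{BDS} concern the measures with harmonic weights.

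\subsection{Main results}
\subsubsection{Large discrepancy}
We prove \eqref{JS} without any of these tools, and with one logarithm fewer.

\begin{theorem}\label{main}
Let $N\geq1$ be square-free and let $p\nmid N$ be a prime. For every sufficiently large odd $m$ there is an even weight $k=4\pi p^{m/2}+O_N(p^{m/6})$ such that
\[
D(\mu_{k,N}^*,\mu_p)\gg_N\frac{1}{k^{1/3}\log k}.
\]
The same statement holds for $\mu_{k,N}$, for every $N\geq 1$.
\end{theorem}

\subsubsection{The trace averaged over the weight}
Theorem \ref{main} is deduced from a formula for an average of traces. For an integer $L\geq1$, define coefficients $a_j$ by
\begin{equation}\label{P}
P(\phi):=\left(\frac{\sin L\phi}{\sin\phi}\right)^4\cos\phi=\sum_{j}a_je^{ij\phi}.
\end{equation}
They are non-negative, they vanish unless $j$ is odd and $|j|\leq 4L-3$, and their sum is $L^4$ (see \S\ref{kernels}). Given an even integer $K\geq 4L$ and numbers $X_k$ indexed by the weights, put
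\[
\langle X_k\rangle:=\frac1{L^4}\sum_{k\text{ even}}a_{k-K-1}\,(-1)^{k/2}X_k .
\]
This is a convex combination of the numbers $(-1)^{k/2}X_k$ with $k\geq4$ and $|k-K|<4L$.

\begin{theorem}\label{average}
Let $N,q,n$ be positive integers, with $n$ coprime to $N$ and not a square. Let $K$ be an even integer with $|K-4\pi q\sqrt n|\leq1$, and let $L$ be an integer with $K^{1/3}\leq L\leq K/4$. Then
\[
\big\langle\Tr\T_n(k,N)\big\rangle=\frac{\sigma_1(n)}{\sqrt n}\left(\frac{4}{3L}+O\Big(\frac{K^{2/3}}{L^3}\Big)\right)+O_N\big(L\sigma(n)\big).
\]
\end{theorem}

The idea is as follows. Up to sign, the elliptic term of the Eichler--Selberg trace formula is a sum $E(k-1)=\sum_tw_t\cos((k-1)\phi_t)$, where $w_t\geq0$ and $t=2\sqrt n\sin\phi_t$. Since $t$ is an integer, $\cos K\phi_t$ is close to $1$ when $\phi_t$ is small compared with $K^{-1/3}$. Averaging over $k$ concentrates the sum on these angles, so the average of $E$ around $K$ is close to its average around $0$. The latter involves only small weights, where the traces are negligible by Deligne's bound. What remains is the term $\sigma_1(n)/\sqrt n$ that the trace formula carries in weight $2$. The only property of class numbers that we use is that they are non-negative.

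\begin{remark}
The choice of weights near $4\pi p^{m/2}$, and the plan of averaging $(-1)^{k/2}\Tr\T_n$ over them, come from \cite{JS}. The passage from a large trace to a large discrepancy is that of \cite{GJS,JS}, except that we use Chebyshev polynomials of the first kind, which saves the logarithm. Reading off the moments of the class numbers from the trace formula in small weights goes back to Birch \cite{Birch}. The angles $\phi_t$, and the localization to small $\phi_t$ by averaging over $k$, appear in the work of Bober, Booker, Lee and Lowry-Duda on murmurations \cite{BBLL}. They use windows longer than $K^{5/6}$ and also average over primes $n$, under GRH. The fourth power in \eqref{P} is Jackson's kernel. What we add is the comparison of the window at $K$ with the window at $0$, for a single $n$.
\end{remark}

\begin{remark}
Theorem \ref{average} concerns windows of length at least $K^{1/3}$, which is all that \eqref{JS} requires. We do not reprove the formula \cite[Theorem 1.2]{JS} for shorter windows, or the results of \cite{JS} on harmonic weights and on the variance.
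\end{remark}

\section{Averaging over the weight}
In this section we prove Theorem \ref{average}. Throughout, $n$ is coprime to $N$ and is not a square, and $\Lambda:=\sigma_1(n)/\sqrt n$.

\subsection{Preliminary}
\subsubsection{Deligne's bound}
The eigenvalues of $\T_n$ on $S_k(N)$ are at most $\sigma(n)$ in absolute value \cite{Deligne}. Since $\dim S_k(N)\ll_Nk$, we have
\begin{equation}\label{deligne}
\Tr\T_n(k,N)\ll_N k\sigma(n).
\end{equation}

\subsubsection{The Eichler--Selberg trace formula}
For an integer $t$ with $t^2<4n$, write $t=2\sqrt n\cos\theta_t$ with $0<\theta_t<\pi$. For every even $k\geq2$ we have (see \cite[Theorem 10]{MS} or \cite{KL})
\begin{multline}\label{ES}
\Tr\T_n(k,N)=-\sum_{t^2<4n}\frac{\sin((k-1)\theta_t)}{\sqrt{4n-t^2}}\,H_N(t,n)\\
-\sum_{\substack{d|n\\ d<\sqrt n}}\Big(\frac{d}{\sqrt n}\Big)^{k-1}\sum_{\substack{c|N\\ \gcd(c,N/c)\,|\,(n/d-d)}}\varphi\big(\gcd(c,N/c)\big)+\delta(k,2)\Lambda .
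\end{multline}
There is no identity term because $n$ is not a square. Here $\delta$ is the Kronecker delta, $\varphi$ is Euler's function, and
\[
H_N(t,n)=\sum_u h_w\Big(\frac{t^2-4n}{u^2}\Big)\frac{\nu(N)}{\nu(N/N_u)}\,\#\{x\bmod N:\ x^2-tx+n\equiv0\bmod NN_u\}.
\]
The sum is over the $u\geq1$ for which $(t^2-4n)/u^2$ is a discriminant, $N_u=\gcd(N,u)$, and $\nu(N)$ is the index of $\Gamma_0(N)$ in $SL_2(\mathbb Z)$. The number $h_w(\Delta)$ is the class number of the order of discriminant $\Delta$, divided by half its number of units. All we need is that $H_N(t,n)$ is non-negative and independent of $k$, and that the double sum in \eqref{ES} is $O_N(\sigma(n))$.

\subsubsection{Two trigonometric polynomials}\label{kernels}
Let
\[
F(\phi)=\left(\frac{\sin L\phi}{\sin\phi}\right)^2=\sum_{|r|<L}(L-|r|)e^{2ir\phi}.
\]
Besides $P=F^2\cos\phi$, we use $Q=F\cos\phi=\sum_jb_je^{ij\phi}$. The sequences $a_j$ and $b_j$ are non-negative and even in $j$. They are supported on odd $j$, with $|j|\leq4L-3$ and $|j|\leq 2L-1$ respectively, and their sums are $P(0)=L^4$ and $Q(0)=L^2$. The coefficients of $1$ and of $e^{2i\phi}$ in $F^2$ are
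\[
\sum_{|r|<L}(L-|r|)^2=\frac{2L^3+L}{3}\qquad\text{and}\qquad 2\sum_{r=1}^{L-1}r(r+1)=\frac{2L^3-2L}{3}.
\]
Their sum is $2a_1$. In the same way $2b_1=L+(L-1)$, so
\begin{equation}\label{coeff}
2a_1=\frac{4L^3-L}{3},\qquad 2b_1=2L-1.
\end{equation}
Since $F(\phi)\sin^2\phi\leq1$, we also have
\begin{equation}\label{PQ}
P(\phi)\geq0\quad\text{and}\quad P(\phi)\sin^2\phi\leq Q(\phi)\qquad\text{for }|\phi|\leq\pi/2.
\end{equation}

\subsection{The elliptic term}
Put $\phi_t=\pi/2-\theta_t$, so that $t=2\sqrt n\sin\phi_t$ and $|\phi_t|<\pi/2$. Define
\[
w_t=\frac{H_N(t,n)}{\sqrt{4n-t^2}}\geq0,\qquad E(j)=\sum_{t^2<4n}w_t\cos j\phi_t .
\]

\begin{lemma}\label{elliptic}
For even $k\geq4$ we have
\begin{equation}\label{high}
E(k-1)=(-1)^{k/2}\Tr\T_n(k,N)+O_N(\sigma(n)),
\end{equation}
and for every odd integer $j$ we have
\begin{equation}\label{low}
E(j)=\delta(|j|,1)\Lambda+O_N(|j|\sigma(n)).
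\end{equation}
\end{lemma}
\begin{proof}
For even $k$ we have $-\sin((k-1)\theta_t)=(-1)^{k/2}\cos((k-1)\phi_t)$. Thus \eqref{ES} reads
\[
E(k-1)=(-1)^{k/2}\Tr\T_n(k,N)+\delta(k,2)\Lambda+O_N(\sigma(n))\qquad(k\geq2).
\]
This contains \eqref{high}. Taking $k=|j|+1$ and using \eqref{deligne} and $E(-j)=E(j)$ gives \eqref{low}.
\end{proof}

\begin{lemma}\label{phase}
If $q\geq1$ is an integer and $|K-4\pi q\sqrt n|\leq1$, then for all integers $t$ with $t^2<4n$,
\[
0\leq1-\cos K\phi_t\leq2K^{2/3}\sin^2\phi_t .
\]
\end{lemma}
\begin{proof}
Let $s=|\sin\phi_t|$. If $s\geq K^{-1/3}$, the right-hand side is at least $2$. Suppose that $s<K^{-1/3}$, and put
\[
y=K\phi_t-2\pi qt=K(\phi_t-\sin\phi_t)+(K-4\pi q\sqrt n)\sin\phi_t .
\]
Since $|\phi_t|\leq\pi s/2$, we have $|\phi_t-\sin\phi_t|\leq|\phi_t|^3/6\leq s^3$. Hence $|y|\leq Ks^3+s\leq2K^{1/3}s$. As $qt$ is an integer, $1-\cos K\phi_t=1-\cos y\leq y^2/2\leq2K^{2/3}s^2$.
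\end{proof}

\subsection{Proof of Theorem \ref{average}}
\begin{proof}
We first evaluate the averages around $0$. By \eqref{low},
\begin{align}
\sum_tw_tP(\phi_t)&=\sum_ja_jE(j)=2a_1\Lambda+O_N(L^5\sigma(n)),\label{sumP}\\
\sum_tw_tQ(\phi_t)&=\sum_jb_jE(j)=2b_1\Lambda+O_N(L^3\sigma(n)).\label{sumQ}
\end{align}
Next we write down the average around $K$. Since $P$ is real, $\sum_ja_j\cos((K+j)\phi)=P(\phi)\cos K\phi$. So \eqref{high} gives
\begin{equation}\label{sumK}
\sum_tw_tP(\phi_t)\cos K\phi_t=\sum_ja_jE(K+j)=L^4\big\langle\Tr\T_n(k,N)\big\rangle+O_N(L^4\sigma(n)).
\end{equation}
Finally we compare the two. By Lemma \ref{phase}, \eqref{PQ} and $w_t\geq0$,
\[
0\leq\sum_tw_tP(\phi_t)(1-\cos K\phi_t)\leq2K^{2/3}\sum_tw_tQ(\phi_t).
\]
Inserting \eqref{sumP}, \eqref{sumQ}, \eqref{sumK} and the values \eqref{coeff}, we obtain
\[
L^4\big\langle\Tr\T_n(k,N)\big\rangle=\frac43L^3\Lambda+O\big(K^{2/3}L\Lambda\big)+O_N\big((L^5+K^{2/3}L^3)\sigma(n)\big).
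\]
The theorem follows on dividing by $L^4$, because $K^{2/3}\leq L^2$.
\end{proof}

\section{Large discrepancy}
In this section we deduce Theorem \ref{main}. Let $m\geq3$ be odd, and put
\[
X_k(N)=\Tr\T_{p^m}(k,N)-\Tr\T_{p^{m-2}}(k,N).
\]
Define $X_k(N)^*$ in the same way from the traces on $S_k(N)^*$.

\subsection{From traces to discrepancy}
\begin{lemma}\label{disc}
If $S_k(N)^*\neq0$, then
\[
|X_k(N)^*|\leq4m\,\dim S_k(N)^*\;D(\mu_{k,N}^*,\mu_p).
\]
The same holds with all the stars removed.
\end{lemma}
\begin{proof}
Let $g$ be the polynomial with $g(2\cos\theta)=2\cos m\theta$. By Deligne's bound, every eigenvalue of $\T_p$ has the form $2\cos\theta$ with $\theta$ real. By the Hecke relations, the corresponding eigenvalue of $\T_{p^r}$ is $\sin((r+1)\theta)/\sin\theta$. Therefore $\T_{p^m}-\T_{p^{m-2}}=g(\T_p)$. Since $g$ is odd and $\mu_p$ is symmetric, $\int g\,d\mu_p=0$. The signed measure $\rho=\mu_{k,N}^*-\mu_p$ on $[-2,2]$ has total mass $0$, so integration by parts gives
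\[
\frac{X_k(N)^*}{\dim S_k(N)^*}=\int g\,d\rho=-\int_{-2}^2g'(x)\,\rho([-2,x])\,dx .
\]
It remains to note that $\int_{-2}^2|g'(x)|\,dx=\int_0^\pi2m|\sin m\theta|\,d\theta=4m$. The proof for $S_k(N)$ is identical.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $K$ be an even integer with $|K-4\pi p^{m/2}|\leq1$, and let $L=\lceil AK^{1/3}\rceil$. The constant $A\geq1$ will depend only on $N$, and we take $m$ large enough that $L\leq K/4$.

For each $M|N$, apply Theorem \ref{average} in level $M$ with $(n,q)=(p^m,1)$ and with $(n,q)=(p^{m-2},p)$. In both cases $\sigma_1(n)/\sqrt n\leq2p^{m/2}\ll K$ and $\sigma(n)\leq m+1\ll\log K$. Moreover,
\[
\frac{\sigma_1(p^m)}{p^{m/2}}-\frac{\sigma_1(p^{m-2})}{p^{(m-2)/2}}=p^{m/2}+p^{-m/2}=\frac K{4\pi}+O(1).
\]
Subtracting the two formulas gives
\begin{equation}\label{full}
\big\langle X_k(M)\big\rangle=\frac{K}{3\pi L}\Big(1+O_N\big(A^{-2}+A^2K^{-1/3}\log K\big)\Big).
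\end{equation}

By Atkin--Lehner theory \cite{AL}, $\Tr\T_n(k,N)=\sum_{M|N}\sigma(N/M)\Tr\T_n(k,M)^*$ whenever $\gcd(n,N)=1$. The inverse of $\sigma=1*1$ under Dirichlet convolution is $\mu*\mu$, where $\mu$ is the M\"obius function. Hence
\[
X_k(N)^*=\sum_{M|N}(\mu*\mu)(N/M)\,X_k(M),\qquad\text{and}\qquad\sum_{M|N}(\mu*\mu)(N/M)=\mu(N).
\]
So \eqref{full} yields
\[
\big\langle X_k(N)^*\big\rangle=\frac{K}{3\pi L}\Big(\mu(N)+O_N\big(A^{-2}+A^2K^{-1/3}\log K\big)\Big).
\]
As $N$ is square-free, $\mu(N)=\pm1$. Fix $A$ large in terms of $N$. For all large $m$, the error term in the bracket is then at most $1/2$ in absolute value. It follows that some even $k$ with $|k-K|<4L$ satisfies
\[
|X_k(N)^*|\geq\frac{K}{6\pi L}\gg_NK^{2/3}.
\]
In particular $S_k(N)^*\neq0$, and $k=4\pi p^{m/2}+O_N(p^{m/6})$. Since $\dim S_k(N)^*\ll_Nk$ and $m\ll\log k$, Lemma \ref{disc} gives
\[
D(\mu_{k,N}^*,\mu_p)\gg_N\frac{k^{2/3}}{mk}\gg\frac1{k^{1/3}\log k}.
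\]
For $\mu_{k,N}$ and arbitrary $N$, we argue in the same way directly from \eqref{full} with $M=N$.
\end{proof}

\end{document}
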